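\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rep}{rep}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ov}{\overline}
\newcommand{\git}{/\!\!/}
\newcommand{\bsmatrix}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}

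\title{Limits of orbit closures and cluster characters\\ for representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q$ be any finite quiver and $(M_s)$ a one-parameter family of indecomposable complex representations of $Q$. As $s$ tends to $0$, the orbit closures $\ov{\CO}_{M_s}$ tend to a scheme $\CL$, which may be reducible and may contain infinitely many orbits. We show that the general point of each component of $\CL$ is indecomposable. We express the Euler characteristics of all quiver Grassmannians and flag varieties of $M_s$ as an alternating sum of those of the representations in $\CL$, with Euler characteristics of Milnor fibres as coefficients. Thus cluster characters and semicanonical functions of modules over arbitrary algebras behave like valuative invariants of matroids.

We also prove a converse, which characterizes these Euler characteristics by their behaviour under limits. As an application, the convolution algebra generated by the simple modules can only grow when an algebra degenerates.
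\end{abstract}

\section{Introduction and the main results}

We work over $\BC$. Let $Q=(Q_0,Q_1)$ be a finite quiver, possibly with loops and oriented cycles. For a dimension vector $\dd$, the group $\GL_\dd=\prod_a\GL_{\dd_a}(\BC)$ acts on the affine space $\rep_Q^\dd$ of representations, and we write $\CO_M$ for the orbit of $M$. The module varieties of an algebra $\BC Q/I$ are closed invariant subsets of these spaces, so everything below applies to them as well.

A \emph{type} is a sequence $\ee=(\ee^1,\ldots,\ee^l)$ of non-zero dimension vectors with sum $\dd$. Let $\Fl_\ee(M)$ be the projective variety of chains of subrepresentations $0=U_0\subset\cdots\subset U_l=M$ in which $U_k/U_{k-1}$ has dimension vector $\ee^k$. Writing $\chi$ for the Euler characteristic with compact supports, we put
\[
\chi_\ee(M)=\chi(\Fl_\ee(M)),\qquad \Phi_M=(\chi_\ee(M))_\ee .
\]
The types of length two give the coefficients of the cluster character of $M$ \cite{CC,DWZ}. The types of composition series give the functions from which Hall Lie algebras and semicanonical bases are built \cite{Rie,Lu,GLS1}.

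Orbit closures are usually studied through dimensions of homomorphism spaces. These are semicontinuous. They determine the orbit closures for Dynkin and extended Dynkin quivers \cite{Bo1,Bo2}, and Bobi\'nski and Zwara \cite{BZ} showed that they determine the tangent spaces in type $\mathbb D$. Outside the Dynkin case orbits move in families, and one has to consider limits of orbit closures too. The numbers $\chi_\ee$ are not semicontinuous in families, and the varieties $\Fl_\ee(M)$ can be arbitrary projective varieties \cite{Re}. We show that these numbers nevertheless obey an exact conservation law.

Let $C$ be a smooth curve with a point $0$, and let $s\mapsto M_s$ be a morphism $C\to\rep_Q^\dd$ such that $M_s$ is indecomposable for $s\neq0$. The \emph{limit} $\CL$ of this family is the scheme-theoretic fibre over $0$ of the closure of $\bigcup_{s\neq0}\CO_{M_s}\times\{s\}$.

Consider a block diagonal point $N=N_1\oplus\cdots\oplus N_r$ of $\rep_Q^\dd$ with non-zero blocks. Let $S\simeq(\BC^*)^r$ be the subgroup of $\GL_\dd$ acting by a scalar on each block. The non-zero blocks of a point $x$ define a directed graph on $\{1,\ldots,r\}$. We call $x$ \emph{linked} if this graph is strongly connected. Define
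\[
m(N_1,\ldots,N_r)=\chi\bigl(\{x\in\CO_{M_s}\text{ linked}\}/S\;\cap\;B_\varepsilon\bigr),\qquad 0<|s|\ll\varepsilon\ll1,
\]
where $B_\varepsilon$ is the closed ball around the image of $N$ in the affine quotient $\rep_Q^\dd\git S$. In particular, $m(N)$ is the Euler characteristic of the part of $\CO_{M_s}$ lying near $N$.

\begin{thm}\label{main}
In the above situation the following hold.
\begin{enumerate}
\item[\textup{(1)}] The function $m$ is constructible. If $m(N_1,\ldots,N_r)\neq0$, then all $N_j$ are indecomposable and $N_1\oplus\cdots\oplus N_r$ belongs to $\CL$.
\item[\textup{(2)}] A general point $N$ of any irreducible component of $\CL$ is indecomposable, and $m(N)$ is the multiplicity of this component.
\item[\textup{(3)}] For general $s$,
\[
\Phi_{M_s}=\sum_{r\geq1}\frac{(-1)^{r-1}}{r!}\int m(N_1,\ldots,N_r)\,\Phi_{N_1\oplus\cdots\oplus N_r}\,d\chi ,
\]
where the integral with respect to the Euler characteristic is taken over the $r$-tuples of isomorphism classes.
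\end{enumerate}
\end{thm}

For instance, let $Q$ have arrows $\alpha\colon1\to2$, $\beta\colon2\to3$ and $\gamma\colon1\to3$, and let $\dd=(1,1,1)$. Write representations as triples of scalars and take $M_s=(s,1,1)$. Then $\CL$ is a union of two planes, and the formula reads
\[
\Phi_{(s,1,1)}=\Phi_{(0,1,1)}+\Phi_{(1,0,1)}-\Phi_{(0,0,1)} .
\]
In general special points of the components contribute as well (Example~\ref{ex}).

For the converse we allow families of constructible functions in place of families of orbits. Given a $\GL_\dd$-invariant constructible function $\varphi$ on $\rep_Q^\dd\times C$, let $\psi\varphi$ be its specialization at $0$, recalled in Subsection~\ref{constr}. Let $p\colon\rep_Q^\dd\to\rep_Q^\dd\git\GL_\dd$ be the quotient map, and let $p_!$ denote integration over the isomorphism classes in its fibres. An invariant constructible function $f$ on $\rep_Q^\dd$ is \emph{conserved} if
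\[
\psi\,p_!(f\varphi)=p_!(f\cdot\psi\varphi)
\]
for all $C$ and all $\varphi$ vanishing on the decomposable representations. For a family as in Theorem~\ref{main} this says that $f(M_s)=\int m(N)f(N)\,d\chi$.

Fix $Q_0$ and $\dd$. Let $Q^\infty$ be the quiver with countably many arrows from $a$ to $b$, for all $a,b\in Q_0$. We regard representations of its finite subquivers as representations of $Q^\infty$ by extending them by zero.

\begin{thm}\label{converse}
Let $f$ be a $\BQ$-valued function on the isomorphism classes of these representations with dimension vector $\dd$. Assume that $f$ vanishes on the decomposable ones and is constructible for each finite subquiver. Then $f$ is conserved for all finite subquivers if and only if it is a linear combination of the functions $\chi_\ee$.
\end{thm}

We give two applications. Let $J$ be the arrow ideal of $\BC Q$. A \emph{flat family of algebras} $A_s=\BC Q/I_s$ is given by ideals $J^n\subseteq I_s\subseteq J^2$, $s\in C$, such that the spaces $I_s/J^n$ form a vector subbundle of the trivial bundle with fibre $\BC Q/J^n$. Denote by $\CM(A)$ the convolution algebra of constructible functions generated by the characteristic functions of the simple $A$-modules. The following is in the spirit of the theorems of Gabriel \cite{Ga} and Geiss \cite{Ge} on degenerations of algebras.

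\begin{cor}\label{algebras}
Let $(A_s)$ be a flat family of algebras and fix $\dd$. For all but finitely many $s$, and every $A_s$-module $M$ with dimension vector $\dd$, the vector $\Phi_M$ is a rational linear combination of vectors $\Phi_N$ of $A_0$-modules $N$. Consequently, $\CM(A_s)$ is a quotient of $\CM(A_0)$ for all $s$ outside a countable set.
\end{cor}

\begin{cor}\label{gradings}
Let $A=\BC Q/I$, where the admissible ideal $I$ is homogeneous for a $\BZ^k$-grading of the arrows. For every $A$-module $M$, the vector $\Phi_M$ is a rational linear combination of vectors $\Phi_N$ of $\BZ^k$-graded $A$-modules $N$.
\end{cor}

For graded modules $\Phi$ can be computed on a covering \cite{Ha}. Corollary~\ref{gradings} makes no such assumption on $M$.

The closest earlier results concern matroids, that is, subspace quivers with one-dimensional subspaces. There, limits of orbit closures correspond to subdivisions of matroid polytopes \cite{Ka}, and Derksen and Fink \cite{DF} determined the invariants which are additive over such subdivisions. Theorems~\ref{main} and~\ref{converse} are modelled on these results. For modules, linear relations between the numbers $\chi_\ee$ are known from the multiplication formulas \cite{CK,GLS2}, which rely on $2$-Calabi--Yau symmetry. The existence of one indecomposable point in $\CL$ is a form of Thompson's lemma on lattices \cite{Th}. Our proof passes from $\GL_\dd$ to a maximal torus. It is akin to the compatibility of hyperbolic localization with nearby cycles \cite{Br,Ric}, but does not use it.

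These results do not decide the conjecture on reducedness of rank schemes discussed in \cite{BZ}. We also do not know whether Theorem~\ref{converse} holds for a single acyclic quiver, since our proof adds loops.

In Section~\ref{torus} we prove a version of the formula for tori. In Section~\ref{reps} we average it over all bases of a representation and deduce the results stated above.

\section{Limits of torus orbits}\label{torus}

To prove Theorem~\ref{main} we first treat representations with a fixed basis. Their limits are governed by polyhedra, and the formula we need (Proposition~\ref{torusformula}) comes from an inclusion--exclusion relation between cones.

\subsection{Constructible functions}\label{constr}

A constructible function is a $\BQ$-linear combination of characteristic functions of complex subvarieties. If semialgebraic sets are allowed, we call the function $\BR$-constructible. Integrals are taken with respect to $\chi$, and $q_*$ denotes integration along the fibres of a map $q$. Invariant constructible functions can also be integrated over sets of orbits, by stratifying into pieces with geometric quotients \cite{Jo}. Fubini's theorem holds for all these integrals.

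For a function $\varphi$ on $Y\times C$ put $\varphi_s=\varphi(-,s)$ and
\[
(\psi\varphi)(y)=\int_{B_\varepsilon(y)}\varphi_s,\qquad 0<|s|\ll\varepsilon\ll1,
\]
where $B_\varepsilon(y)$ is a closed ball. In the $\BR$-constructible case $s$ tends to $0$ along a fixed semialgebraic half-arc. We use the following standard facts \cite{Ve,KS,MP}.
\begin{enumerate}
\item[(S1)] The operator $\psi$ preserves constructibility, ignores $\varphi_0$, and is local in the Euclidean topology. If $\alpha$ does not depend on $s$, then $\psi(\alpha\boxtimes\varphi)=\alpha\boxtimes\psi\varphi$.
\item[(S2)] $\psi q_*\varphi=q_*\psi\varphi$ for a continuous semialgebraic map $q$ which is proper on a closed set containing the supports of all $\varphi_s$.
\item[(S3)] If $\alpha$ is constructible and $\rho\colon Y\to[0,\infty)$ is continuous, proper and semialgebraic, then $\rho_*\alpha$ has finite support. In particular, $\int_{\rho\leq R}\alpha=\int_Y\alpha$ for large $R$.
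\item[(S4)] The integral of a function invariant under a circle or a torus equals its integral over the fixed points.
\end{enumerate}
To see (S3), recall that constructible functions are self-dual by Sullivan's theorem \cite{Su}, and that duality commutes with proper direct images. A self-dual function on $\BR$ has finite support.

\subsection{Graphs and polyhedra}\label{graphs}

Throughout this subsection and the next one, $E$ is a finite set of arrows on a finite vertex set $I$. The torus $T=(\BC^*)^I$ acts on $X=\BC^E$ by $(t\cdot x)_e=t_jx_et_i^{-1}$ for $e\colon i\to j$. Subsets $\Gamma\subseteq E$ are viewed as graphs with vertex set $I$. We write $\Gamma(x)=\{e;\;x_e\neq0\}$ and $X_\Gamma=\{x;\;\Gamma(x)=\Gamma\}$. Let $\pi(x)$ be the partition of $I$ into the connected components of $\Gamma(x)$.

For $\lambda\in\BR^I$ put $b_\lambda(\Gamma)=1$ if $\lambda_i\geq\lambda_j$ for all arrows $i\to j$ of $\Gamma$, and $b_\lambda(\Gamma)=0$ otherwise. We abbreviate $b_\lambda(\Gamma(x))$ to $b_\lambda(x)$.

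A \emph{circuit} $\gamma$ is a simple closed walk, which may pass through arrows backwards. It defines a $T$-invariant Laurent monomial $x^\gamma$. Given $\Delta\subseteq E$, we call $\gamma$ \emph{$\Delta$-directed} if all arrows passed backwards belong to $\Delta$. Let $X^\Delta$ be the open set where $x_e\neq0$ for all $e\in\Delta$, and put
\[
Y^\Delta=X^\Delta\git T,\qquad Y=Y^\emptyset=X\git T .
\]
Every integral circulation is a sum of circuits with the same signs. Hence the monomials of the $\Delta$-directed circuits generate the coordinate ring of $Y^\Delta$.

Let $\Gamma$ be connected. The circuits of $\Gamma$ embed the torus $H_\Gamma=X_\Gamma/T$ into a product of projective lines. We denote its closure by $\ov H_\Gamma$, and the coordinates of $h\in\ov H_\Gamma$ by $h_\gamma$. For $\Delta\subseteq\Gamma$, let $\ov H{}_\Gamma^\Delta$ be the open subset where $h_\gamma\neq\infty$ for all $\Delta$-directed circuits $\gamma$ of $\Gamma$. The natural map $H_\Gamma\to Y^\Delta$ extends to a morphism
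\[
q_\Gamma^\Delta\colon\ov H{}_\Gamma^\Delta\to Y^\Delta .
\]
It is proper, because its source is the preimage of an affine space under a morphism from $\ov H_\Gamma$ to a product of projective lines.

\begin{df}
A point $y\in X$ with $\Gamma(y)=\Delta$ is \emph{attached} to $h\in\ov H_\Gamma$ if $\Delta\subseteq\Gamma$, the contracted graph $\Gamma/\Delta$ is strongly connected, and $h_\gamma=y^\gamma$ for all $\Delta$-directed circuits $\gamma$ of $\Gamma$.
\end{df}

The last condition says that $q_\Gamma^\Delta(h)$ is defined and equals the image of $y$. In particular, $h$ lies in $\ov H{}_\Gamma^\emptyset$ and has the same image in $Y$ as $y$.

Given $h\in\ov H{}_\Gamma^\emptyset$, choose a point $x(\tau)$ of $X_\Gamma$ over $\BC((\tau))$ whose image in $\ov H_\Gamma$ tends to $h$. Let $a_e\tau^{c_e}$ be the initial term of $x_e(\tau)$. Define
\begin{equation}\label{poly}
P=\{u\in\BR^I/\BR(1,\ldots,1);\;c_e+u_i-u_j\geq0\text{ for all }e\colon i\to j\text{ in }\Gamma\}.
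\end{equation}
A system of this form is solvable if and only if no oriented cycle has negative weight. Hence $P$ is not empty. It contains no line, as $\Gamma$ is connected. For a face $F$ of $P$, let $\Delta_F$ consist of the arrows whose inequalities are equalities on $F$. Let $y_F\in X$ have coordinates $a_e$ for $e\in\Delta_F$, and $0$ elsewhere.

\begin{lem}\label{faces}
The points $y_F$, where $F$ runs through the bounded faces of $P$, represent each $T$-orbit of points attached to $h$ exactly once. Moreover, $\dim F=|\pi(y_F)|-1$.
\end{lem}

\begin{proof}
The directions of $F$ are the vectors which are constant on the components of $\Delta_F$. This gives the dimension. The face is bounded if and only if no non-constant vector of this kind decreases weakly along all arrows of $\Gamma$. Equivalently, $\Gamma/\Delta_F$ is strongly connected.

Take $u$ in the relative interior of $F$. Replacing $c_e$ by $c_e+u_i-u_j$ does not change the weights of circuits. The new weights are zero on $\Delta_F$ and positive elsewhere. Thus $x(\tau)^\gamma$ tends to $y_F^\gamma$ for each $\Delta_F$-directed circuit $\gamma$, and $y_F$ is attached to $h$ when $F$ is bounded.

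Conversely, let $y$ be attached to $h$ and $\Delta=\Gamma(y)$. A $\Delta$-directed circuit of $\Gamma$ has weight zero if it lies in $\Delta$, and positive weight otherwise. Add to $\Gamma$ the reverse of each $e\in\Delta$, with weight $-c_e$, and slightly decrease the weights on $\Gamma\setminus\Delta$. No oriented cycle of negative weight appears. Hence some $u\in P$ gives equalities exactly on $\Delta$, so $\Delta=\Delta_F$ for a unique face $F$, which is bounded. The points $y$ and $y_F$ agree on all circuits of $\Delta$, and therefore lie in one orbit.
\end{proof}

\begin{lem}\label{inclusion}
For $h\in\ov H{}_\Gamma^\emptyset$ and $\lambda\in\BR^I$ we have
\[
b_\lambda(\Gamma)=\sum_y(-1)^{|\pi(y)|-1}b_\lambda(y),
\]
where $y$ runs through representatives of the $T$-orbits attached to $h$.
\end{lem}

\begin{proof}
Put $K=\{\lambda;\;b_\lambda(\Gamma)=1\}$ and $K_F=\{\lambda;\;b_\lambda(\Delta_F)=1\}$. These are the recession cone of $P$ and its tangent cones. By Lemma~\ref{faces} we have to show that
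\[
1_K=\sum_{F\text{ bounded}}(-1)^{\dim F}1_{K_F}.
\]
Passing to dual cones preserves linear relations between characteristic functions of closed convex cones \cite[Section~IV.1]{Ba}, so we may check the dual identity. A linear form outside $K^\vee$ lies in no $K_F^\vee$. A linear form in $K^\vee$ attains its minimum on a face $F'$, and lies in $K_F^\vee$ exactly when $F\subseteq F'$. The bounded faces of $F'$ form a contractible complex, hence their signs add up to $1$.
\end{proof}

\subsection{The formula for a torus}

For a partition $\pi$ of $I$, let $S_\pi\subseteq T$ consist of the elements which are constant on the blocks. Call $x$ \emph{$\pi$-linked} if $\Gamma(x)$ becomes strongly connected when each block is contracted to a vertex. The $S_\pi$-orbit of such a point is a fibre of $X\to X\git S_\pi$.

Let $\varphi$ be a $T$-invariant constructible function on $X\times C$. Its restriction to the $\pi$-linked points descends to $(X\git S_\pi)\times C$, where we extend it by zero. We specialize this function and restrict the result to the fixed points $X^{S_\pi}$. The function so obtained is denoted by $\psi_\pi\varphi$. If $\pi$ has one block, then $\psi_\pi\varphi=\psi\varphi$. Finally, put
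\[
(\Psi\varphi)(y)=(-1)^{|\pi(y)|-1}(\psi_{\pi(y)}\varphi)(y),\qquad y\in X .
\]
Let $q_!$ denote integration over the $T$-orbits in the fibres of $q\colon X\to Y$.

\begin{prop}\label{torusformula}
Assume that $\varphi(x,s)=0$ whenever $\Gamma(x)$ is disconnected. Then, for all $\lambda\in\BR^I$,
\[
\psi\,q_!(b_\lambda\varphi)=q_!(b_\lambda\cdot\Psi\varphi).
\]
\end{prop}

\begin{proof}
For a connected graph $\Gamma$, let $\varphi_\Gamma$ be the function induced by $\varphi$ on $H_\Gamma\times C$, extended by zero to $\ov H_\Gamma\times C$. We claim that
\begin{equation}\label{local}
(\psi_{\pi(y)}\varphi)(y)=\sum_\Gamma\int_{\{h\in\ov H_\Gamma;\;y\text{ is attached to }h\}}\psi\varphi_\Gamma .
\end{equation}
Let $\Delta=\Gamma(y)$ and $S=S_{\pi(y)}$. The coordinates $x_e$, $e\in\Delta$, are $S$-invariant, so $X^\Delta\git S$ is open in $X\git S$. Normalizing the coordinates on a spanning forest of $\Delta$ gives an isomorphism $X^\Delta\git S\simeq(T/S)\times Y^\Delta$. On this open set, the function which we specialize in order to get $\psi_{\pi(y)}\varphi$ is the pullback of
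\[
\sum_\Gamma(q_\Gamma^\Delta)_*\varphi_\Gamma ,
\]
where $\Gamma\supseteq\Delta$ and $\Gamma/\Delta$ is strongly connected. Now \eqref{local} follows from (S1) and (S2).

On the other hand, $q_!(b_\lambda\varphi)=\sum_\Gamma b_\lambda(\Gamma)\,(q_\Gamma^\emptyset)_*\varphi_\Gamma$. By (S2),
\[
\psi\,q_!(b_\lambda\varphi)=\sum_\Gamma(q_\Gamma^\emptyset)_*\bigl(b_\lambda(\Gamma)\cdot\psi\varphi_\Gamma\bigr).
\]
We substitute for $b_\lambda(\Gamma)$ at each point $h$ the sum from Lemma~\ref{inclusion}. This gives an integral over the pairs consisting of $h$ and a $T$-orbit attached to it. Integrating over $h$ first and using \eqref{local}, we obtain $q_!(b_\lambda\cdot\Psi\varphi)$.
\end{proof}

\section{Varieties of representations}\label{reps}

We apply Section~\ref{torus} to $X=\rep_Q^\dd$. Here $I$ is the standard basis of $\bigoplus_a\BC^{\dd_a}$, the set $E$ indexes the matrix entries, and $T$ is the diagonal torus of $G=\GL_\dd$. The graph $\Gamma(x)$ is connected if $x$ is indecomposable. Put $Z=X\git G$ and factor $p\colon X\to Z$ as $\ov p\circ q$ with $\ov p\colon Y\to Z$. We write $\dd!=\prod_a\dd_a!=\chi(G/T)$.

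\subsection{Averaging over bases}

A coordinate flag of type $\ee$ corresponds to a function $\lambda\colon I\to\{1,\ldots,l\}$, the $k$-th term being spanned by the $i$ with $\lambda_i\leq k$. This flag belongs to $\Fl_\ee(x)$ if and only if $b_\lambda(x)=1$. Let $b_\ee$ be the sum of the functions $b_\lambda$ over the coordinate flags of type $\ee$.

Let $\pi$ be a partition of $I$ whose blocks have dimension vectors $\dd^1,\ldots,\dd^r$. The points of $X^{S_\pi}$ are the block diagonal representations $N_1\oplus\cdots\oplus N_r$, and $L=\prod_j\GL_{\dd^j}$ acts on them.

\begin{lem}\label{average}
For $N\in X^{S_\pi}$ we have
\[
\int_{gT\in L/T}b_\ee(g^{-1}N)=\dd^1!\cdots\dd^r!\;\chi_\ee(N).
\]
If all $N_j$ are indecomposable, this is also the integral of $b_\ee$ over the set of $T$-orbits in $L\cdot N$.
\end{lem}

\begin{proof}
The left-hand side is the Euler characteristic of the set of pairs $(gT,U)$ such that $U\in\Fl_\ee(N)$ is fixed by $gTg^{-1}$. Such a flag is fixed by $S_\pi$. If $U$ is fixed by $S_\pi$, then the set of possible $gT$ is a disjoint union of affine bundles over products of complete flag varieties. Counting permutations shows that its Euler characteristic is $\prod_j\dd^j!$. The first claim follows from (S4).

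If the $N_j$ are indecomposable, then $\prod_j\Aut(N_j)$ is the product of $S_\pi$ and a unipotent group. Hence the fibres of $L/T\to(L\cdot N)/T$ are affine spaces.
\end{proof}

In the rest of this subsection and in the next one, $\varphi$ is a $G$-invariant constructible function on $X\times C$ which vanishes on the decomposable representations. The function $\psi_\pi\varphi$ is then $L$-invariant. Its value depends only on the isomorphism classes of the blocks, and we denote it by $m_\varphi(N_1,\ldots,N_r)$.

\begin{lem}\label{support}
Assume that $m_\varphi(N_1,\ldots,N_r)\neq0$, and let $N=\bigoplus N_j$. Then all $N_j$ are indecomposable, and $(N,0)$ lies in the closure $W$ of $\{(x,s);\;s\neq0,\ \varphi(x,s)\neq0\}$.
\end{lem}

\begin{proof}
The set $W$ is closed and $S_\pi$-invariant. Its image in $(X\git S_\pi)\times C$ is therefore closed and contains the image of $(N,0)$. Consequently $W$ contains the closed orbit $\{(N,0)\}$.

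Suppose that some $N_j$ decomposes. Then $N$ is fixed by a torus $S'\supset S_\pi$ of dimension $r+1$. The torus $S'/S_\pi$ acts on $X\git S_\pi$, and we may take the balls around the image of $N$ invariant under its unit circle. If the image of a $\pi$-linked point $x$ is fixed, then the stabilizer of $x$ in $S'$ has dimension at least $2$. Thus $x$ is decomposable and $\varphi(x,s)=0$. By (S4), $m_\varphi(N_1,\ldots,N_r)=0$.
\end{proof}

\subsection{Behaviour at infinity}

If $Q$ has no oriented cycles, then $Y$ and $Z$ are points. In general $\ov p$ is not proper, and we have to show that nothing is lost at infinity.

\begin{prop}\label{infinity}
Let $\lambda$ be a coordinate flag and $\alpha=q_!(b_\lambda\varphi)$. Then $\psi\,\ov p_*\alpha=\ov p_*\psi\alpha$.
\end{prop}

\begin{proof}
Equip $X$ with the standard Hermitian norm. Let $K\subseteq G$ be the unitary subgroup and $T_c=K\cap T$. Denote by $\rho_T\colon Y\to[0,\infty)$ and $\rho_G\colon Z\to[0,\infty)$ the minimum of the norm on the fibres of $q$ and $p$, respectively. By Kempf--Ness theory \cite{KN,Sc}, these semialgebraic functions are continuous and proper. They also equal the infimum of the norm on any orbit in the fibre.

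Let $P_\lambda$ be the stabilizer of the flag $\lambda$ and $K_\lambda=K\cap P_\lambda$. Take $x\in X$ and $R>\rho_G(p(x))$. We claim that
\begin{equation}\label{convex}
\chi(\Omega')=\chi(P_\lambda/T),\qquad\text{where }\Omega'=\{gT\in P_\lambda/T;\;\rho_T(q(g^{-1}x))<R\}.
\end{equation}
Put $\Omega=\{g\in P_\lambda;\;\|g^{-1}x\|<R\}$. The function $\|g^{-1}x\|^2$ is geodesically convex on $P_\lambda/K_\lambda=G/K$. Hence $\Omega/K_\lambda$ is non-empty and convex, and $\Omega/T_c$ is homotopy equivalent to $K_\lambda/T_c$. Next, $\Omega/T_c$ is an open subset of the real affine bundle $P_\lambda/T_c\to P_\lambda/T$, with convex fibres and image $\Omega'$. A partition of unity provides a section, so $\Omega/T_c$ is homotopy equivalent to $\Omega'$. Since $\Omega'$ is a manifold of even dimension, its two Euler characteristics agree. This proves \eqref{convex}.

Let $M$ be indecomposable and $R>\rho_G(p(M))$. Consider the set of $T$-orbits in $\CO_M$ on which $b_\lambda=1$ and $\rho_T<R$. As in Lemma~\ref{average}, it has the same Euler characteristic as its preimage in $G/T$. This preimage maps onto the variety of flags of $M$ having the type of $\lambda$, with fibres of the form $\Omega'$. By \eqref{convex}, its Euler characteristic does not depend on $R$.

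Now consider the proper map $(\ov p,\rho_T)\colon Y\to Z\times[0,\infty)$ and the $\BR$-constructible function $\kappa=(\ov p,\rho_T)_*\alpha$. Fix $z\in Z$ and $s\in C$. Integrating over the isomorphism classes in $p^{-1}(z)$, we see that $\int_{[0,R)}\kappa_s(z,-)$ is constant for $R>\rho_G(z)$. By (S3), the function $\kappa_s(z,-)$ has finite support. It therefore vanishes beyond $\rho_G(z)$.

Thus all $\kappa_s$ are supported on $\{(z,R);\;R\leq\rho_G(z)\}$, a closed set which is proper over $Z$. It remains to apply (S2), first to $(\ov p,\rho_T)$ and then to the projection onto $Z$.
\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{general}
Let $\varphi$ be a $G$-invariant constructible function on $X\times C$ vanishing on the decomposable representations. Then, for every type $\ee$ and every $z\in Z$,
\[
\bigl(\psi\,p_!(\chi_\ee\varphi)\bigr)(z)=\sum_{r\geq1}\frac{(-1)^{r-1}}{r!}\int m_\varphi(N_1,\ldots,N_r)\,\chi_\ee(N_1\oplus\cdots\oplus N_r),
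\]
where the integral is over the $r$-tuples of isomorphism classes with $p(\bigoplus N_j)=z$.
\end{thm}

\begin{proof}
Lemma~\ref{average} with one block gives $\dd!\,p_!(\chi_\ee\varphi)=\ov p_*q_!(b_\ee\varphi)$. Propositions~\ref{infinity} and~\ref{torusformula} then yield
\[
\dd!\;\psi\,p_!(\chi_\ee\varphi)=\ov p_*q_!(b_\ee\cdot\Psi\varphi).
\]
We split the right-hand side according to the partition $\pi=\pi(y)$. By Lemma~\ref{support}, the function $\psi_\pi\varphi$ is supported on the points $y\in X^{S_\pi}$ with indecomposable blocks, and all these satisfy $\pi(y)=\pi$. By Lemma~\ref{average}, the contribution of $\pi$ at $z$ is
\[
(-1)^{r-1}\,\dd^1!\cdots\dd^r!\int m_\varphi(N_1,\ldots,N_r)\,\chi_\ee(N_1\oplus\cdots\oplus N_r),
\]
where $N_j$ has dimension vector $\dd^j$. Each partition has $r!$ orderings, and there are $\dd!/\prod_j\dd^j!$ ordered partitions with given $(\dd^1,\ldots,\dd^r)$. The formula follows.
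\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be the characteristic function of $\CO=\bigcup_{s\neq0}\CO_{M_s}\times\{s\}$. Then $m=m_\varphi$, and (1) follows from (S1) and Lemma~\ref{support}.

For $s\neq0$ the function $p_!(\chi_\ee\varphi)_s$ is concentrated at $p(M_s)$, where it equals $\chi_\ee(M_s)$. This number is constant on a punctured neighbourhood of $0$, and $p(M_s)$ tends to $p(M_0)$. Hence Theorem~\ref{general} gives (3).

It remains to prove (2). The closure $W$ of $\CO$ is irreducible and dominates $C$, so $\CL$ has pure codimension one in $W$. Let $W'$ be the closure of the set of points of $W\setminus\CL$ which are singular or lie outside $\CO$. Then $W'\cap\CL$ has codimension at least two in $W$, and misses a general point $N$ of a component of $\CL$. At each point over $N$, the normalization of $W$ is smooth and $s$ is a power of a local coordinate. The exponents add up to the multiplicity $\mu$ of the component. Thus the part of $\CO_{M_s}$ near $N$ consists of $\mu$ contractible pieces, and $m(N)=\mu\neq0$. By (1), $N$ is indecomposable.
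\end{proof}

\begin{ex}\label{ex}
Let $Q$ consist of an arrow $1\to2$ and a loop at $2$, and let $\dd=(1,2)$. A representation is a pair $(v,x)$ of a vector and a $2\times2$-matrix. Take for $M_s$ the companion matrix with eigenvalues $0$ and $s$, together with its cyclic vector. The limit is irreducible and consists of the pairs with $x$ nilpotent. It contains two indecomposable orbits, those of $M_0$ and of a pair $N$ with $x\neq0$ and $0\neq v\in\ker x$. We have $m(M_0)=1$. Near $N$ the orbit $\CO_{M_s}$ is the complement of two disjoint hypersurfaces in a ball, one for each eigenline. Hence $m(N)=-1$.

Let $N'$ be the nilpotent indecomposable representation with dimension vector $(1,1)$, and $N''$ the nilpotent simple one with dimension vector $(0,1)$. Near $N'\oplus N''$, scale $v$ to $(1,w)$ and write $x=\bsmatrix{a&b\\ c&s-a}$. The linked points of $\CO_{M_s}$ modulo the torus have coordinates $a$ and $bw$, subject only to $a+bw\notin\{0,s\}$. Thus $m(N',N'')=m(N'',N')=-1$. No other tuple contributes, and
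\[
\Phi_{M_s}=\Phi_{M_0}-\Phi_N+\Phi_{N'\oplus N''}.
\]
For subrepresentations with dimension vectors $(0,1)$ and $(1,1)$ this reads $2=1-1+2$ and $0=0-1+1$, respectively.
\end{ex}

\subsection{Conserved functions}

Throughout this subsection $f$ is a function as in Theorem~\ref{converse} which is conserved for all finite subquivers. We fix a finite subquiver $Q$ of $Q^\infty$ having an arrow from $a$ to $b$ for all $a,b\in Q_0$. Adding one further loop at each vertex gives a quiver with representation space $X\times\mathfrak g$, where $\mathfrak g$ is the Lie algebra of $G$. Let $\mathfrak t^\circ\subseteq\mathfrak g$ be the set of regular diagonal elements. For $z\in\mathfrak t^\circ$, the representation $(x,z)$ is indecomposable if and only if $\Gamma(x)$ is connected.

\begin{lem}\label{thin}
There are rational numbers $c_\ee$ such that $f(x,z)=\sum_\ee c_\ee b_\ee(x)$ for all $x\in X$ and $z\in\mathfrak t^\circ$.
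\end{lem}

\begin{proof}
Consider a family $(x_s,z_s)$ with $z_s\in\mathfrak t^\circ$ for all $s$, and $x_s\in X_\Gamma$ for $s\neq0$, where $\Gamma$ is connected. The map $G\times^T(X\times\mathfrak t^\circ)\to X\times\mathfrak g$ is a finite \'etale cover of the open set where the second component is regular semisimple. Hence the specialization of the family of $G$-orbits is induced from that of the family of $T$-orbits $T\cdot x_s$. By \eqref{local}, Lemma~\ref{faces} and conservation,
\begin{equation}\label{vertices}
f(x_s,z_s)=\sum_{F}f(y_F,z_0)\qquad\text{for general }s,
\end{equation}
where $F$ runs through the vertices of the polyhedron \eqref{poly} given by the orders of the coordinates of $x_s$.

If $x_0\in X_\Gamma$, this polyhedron is a cone and the sum equals $f(x_0,z_0)$. Therefore $f$ is constant on $X_\Gamma\times\mathfrak t^\circ$. We denote its value by $f(\Gamma)$, so that $f(\Gamma)=0$ for disconnected $\Gamma$. We claim that the following hold for all $\Gamma$ and all arrows $e\colon i\to j$ outside $\Gamma$.
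\begin{enumerate}
\item[(i)] If $\Gamma$ contains a path from $i$ to $j$, possibly trivial, then $f(\Gamma\cup e)=f(\Gamma)$.
\item[(ii)] If $i\neq j$ and $e'\colon j\to i$ is an arrow outside $\Gamma$, then
\[
f(\Gamma)=f(\Gamma\cup e)+f(\Gamma\cup e')-f(\Gamma\cup e\cup e').
\]
\end{enumerate}
We may assume that $\Gamma\cup e$ is connected. Apply \eqref{vertices} to families with coordinates $1$ on $\Gamma$ and $s$ on the added arrows. In (i) the added inequality is never an equality, so the only vertex is the origin. In (ii) we get three polyhedra. The vertices with $u_i-u_j=-1$ are common to the first and the third one, and those with $u_i-u_j=1$ to the second and the third one. The only other possible vertex is the origin. It is a vertex of all three exactly when $\Gamma$ is connected. This proves the claim.

For a total preorder $\mu$ on $I$, let $E_\mu$ be the largest graph with $b_\mu(E_\mu)=1$. On any other graph, (i) or (ii) expresses the value of $f$ through its values on larger graphs. Hence a solution of (i) and (ii) is determined by its values on the graphs $E_\mu$. The functions $b_\lambda$ are solutions. The matrix $(b_\lambda(E_\mu))$, indexed by total preorders, is unitriangular with respect to refinement. Thus $f(\Gamma)=\sum_\lambda c_\lambda b_\lambda(\Gamma)$ with unique coefficients. Since $f$ is invariant under the permutation matrices in $G$, the coefficient $c_\lambda$ depends only on the type of $\lambda$.
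\end{proof}

\begin{lem}\label{abelian}
Let $M\in X$ be indecomposable and $z\in\mathfrak t^\circ$. Then
\[
\dd!\,f(M)=\int_{gT\in G/T}f(g^{-1}M,z).
\]
\end{lem}

\begin{proof}
Multiplication of the second component by $a\in\BC^*$ is an automorphism of $X\times\mathfrak g$ commuting with $G$. It trivializes each family of orbits $a\mapsto\CO_{(M,aw)}$. By conservation, $f(M,aw)=f(M,w)$ for all $w\in\mathfrak g$.

Let $\varphi_s$ be the characteristic function of $\CO_M\times(G\cdot sz)$. By (S1), $\psi\varphi=1_{\CO_M}\boxtimes\beta$ for a function $\beta$ on $\mathfrak g$ which is invariant under scaling. By (S3), $\beta(0)=\chi(G\cdot z)=\dd!$. We evaluate both sides of the conservation law at $\zeta=p(M,0)$. The orbits of $\Aut(M)$ in $\mathfrak g$ are affine spaces, so we may integrate over $w\in\mathfrak g$ in place of the isomorphism classes of pairs $(M,w)$.

The set of $w$ with $p(M,w)=\zeta$ is a cone. By (S4),
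\[
p_!(f\cdot\psi\varphi)(\zeta)=\beta(0)f(M,0)=\dd!\,f(M).
\]
For the other side, embed $(X\times\mathfrak g)\git G$ by invariants which are homogeneous in $w$. Then $p_!(f\varphi)_s$ is obtained from $p_!(f\varphi)_1$ by contracting towards $\zeta$ with positive weights. By (S3), its specialization at $\zeta$ is the total integral $\int_{w\in G\cdot z}f(M,w)$, which is the right-hand side of the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
If a combination of the functions $\chi_\ee$ vanishes on the decomposable representations, then only the terms with $r=1$ survive in Theorem~\ref{general}. Hence it is conserved.

Conversely, let $f$ be conserved and $Q$ be as above. By Lemmas~\ref{thin} and~\ref{average},
\[
\frac1{\dd!}\int_{gT\in G/T}f(g^{-1}M,z)=\sum_\ee c_\ee\chi_\ee(M)\qquad\text{for all }M\in X.
\]
If $M$ is indecomposable, the left-hand side is $f(M)$ by Lemma~\ref{abelian}. If $M$ is decomposable, a non-scalar torus in $\Aut(M)$ acts on $G/T$. At its fixed points the graph $\Gamma(g^{-1}M)$ is disconnected, so the left-hand side is $0=f(M)$ by (S4). The vectors $(c_\ee)$ which represent $f$ on $\rep_Q^\dd$ thus form a non-empty affine space. These spaces decrease as $Q$ grows, and hence have a common point.
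\end{proof}

\subsection{Applications to algebras}

By (S4), $\Phi_{M\oplus N}$ is a bilinear function of $\Phi_M$ and $\Phi_N$. It therefore suffices to prove both corollaries for indecomposable modules. The modules in question are nilpotent, so $p$ sends all of them to the point $p(0)$, at which we apply Theorem~\ref{general}.

\begin{proof}[Proof of Corollary~\ref{algebras}]
The set of pairs $(x,s)$ with $x$ annihilated by $I_s$ is closed in $X\times C$. Its indecomposable points fall into finitely many constructible subsets on which $\Phi$ is constant. Discarding finitely many values of $s$, we need only consider the subsets which dominate $C$. Choose in such a subset a curve dominating $C$, normalize it, and add a point over $0$. We apply Theorem~\ref{general} to the resulting family of orbits. It expresses the given value of $\Phi$ as a rational combination of vectors $\Phi_N$, and each $N$ is an $A_0$-module by Lemma~\ref{support}.

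The monomials in the generators of $\CM(A_s)$ are the functions $\chi_\ee$ for the types of composition series. Hence a relation of degree $\dd$ in $\CM(A_0)$ holds in $\CM(A_s)$ for all but finitely many $s$. There are countably many degrees.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gradings}]
The grading defines an action of $(\BC^*)^k$ on the module varieties of $A$ which preserves $\Phi$. Let $h_1,\ldots,h_k$ be its coordinate one-parameter subgroups. We show by induction on $j$ that the vectors $\Phi_M$ are spanned by those of the modules whose isomorphism classes are fixed by $h_1,\ldots,h_j$. By the Krull--Schmidt theorem and connectedness, this property of a module passes to its direct summands.

Let $M$ be indecomposable with class fixed by $h_1,\ldots,h_{j-1}$. Let $\varphi_s$ be the characteristic function of the orbit of $h_j(s)M$, for $s\in\BC^*$. Then $m_\varphi$ is invariant under $h_1,\ldots,h_j$. In the integrals of Theorem~\ref{general}, the non-trivial orbits of this torus on tuples of classes have Euler characteristic zero. Only the fixed classes remain, which completes the induction.

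Finally, if the class of $N$ is fixed by $(\BC^*)^k$, then the stabilizer of $N$ in $G\times(\BC^*)^k$ maps onto $(\BC^*)^k$ with connected kernel $\Aut(N)$. This surjection splits, and a splitting is a grading of $N$.
\end{proof}

\end{document}
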